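\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\infdex}{infdex}
\DeclareMathOperator{\supp}{supp}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\ur}{{\underline r}}
\newcommand{\ut}{{\underline t}}

\title{The infinitesimal index by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

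\begin{document}

\begin{abstract}
In this note we give a short proof of a theorem of De Concini, Procesi and Vergne on linear actions of a torus $G$. If $U$ is the set of points whose orbit has dimension at least $k$, the infinitesimal index identifies the compactly supported equivariant cohomology of $T^*_GU$ with a module of splines. We argue by induction on the number of weights, for all $k$ at once. The inductive step rests on the formulas of Stokes and Fubini.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact torus with Lie algebra $\g$, and let $M_X$ be the complex representation of $G$ with list of weights $X$. The points whose orbit has dimension at least $k$ form an open set $M_{X,\geq k}$. The covectors on this set which are conormal to the orbits form the space $T^*_GM_{X,\geq k}$.

The infinitesimal index of De Concini, Procesi and Vergne \cite{inf} turns a class in $H^*_{G,c}(T^*_GM_{X,\geq k})$ into a distribution on $\g^*$. The main theorem of their paper \cite{coh} says that it is an isomorphism onto a module of splines $\tG_k(X)$, compatible with the exact sequences which relate $k$ to $k+1$. For $k=\dim G$ this module is the Dahmen--Micchelli space $D(X)$.

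The proof in \cite{coh}, which is the only one we know, has three stages. The ring $H^*_G(M_{X,\geq k})$ is computed from the structure of a module over the Weyl algebra, taken from \cite{book}. Poincar\'e duality and the formula for the infinitesimal index of a free action then settle the case $k=\dim G$. Finally the other strata are added, with the help of Gysin maps and of a decomposition theorem for splines. None of these results is used here, and we do not compute the ring $H^*_G(M_{X,\geq k})$.

Instead we single out one coordinate $z$ of $M_X$, of weight $a$. The locus $z=0$ gives the same problem with $a$ deleted. The locus $z\neq0$ gives the same problem for the kernel of $a$, with $k-1$ in place of $k$. On distributions, these two loci correspond to the image and the kernel of the derivative $\partial_a$. Once $\tG_k(X)$ is described by conditions on supports, the five lemma finishes the proof.

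Section 2 contains this description. In Section 3 we compute the effect of the two operations on the infinitesimal index, directly from its definition. In Section 4 we carry out the induction and obtain the full statement of \cite{coh} as Theorem \ref{main}.

The ingredients have precedents, mostly in $K$-theory. Removing one line at a time from a representation goes back to Atiyah and Singer \cite{At}, and the corresponding induction for $D(X)$ to Dahmen and Micchelli \cite{DM}. The closest argument to ours is in \cite{ktheory}, where deletion and contraction are used to compute the $K$-theory of the set of points with finite stabilizer, before the other strata are added; see also Paradan's account \cite{Pa}. Our support conditions imitate those known for the discrete modules \cite{ktheory,Pa,CM}, and our generators are modelled on the functions attached to flags in \cite{ktheory}. Lemma \ref{deletion} is proved in \cite{coh} by other means, and Lemma \ref{contraction} is a form of the induction property of \cite{inf}. What we add is the observation that this induction treats every $k$ directly, together with short proofs of its steps.

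\section{A module of distributions}

\subsection{The spaces $\tG_k(X)$ and $\cE_k(X)$}
Set $s=\dim\g$ and let $X$ be a finite list of nonzero vectors in $\g^*$. For the sake of the induction we do not require that $X$ span $\g^*$. Polynomials, forms and distributions have complex coefficients (for real ones see Remark \ref{degrees}). The symmetric algebra $S[\g^*]$ acts on the space $\mathcal D'(\g^*)$ of distributions, a vector $a$ acting by the derivative $\partial_a$. For a list $Y$ we put $\partial_Y=\prod_{a\in Y}\partial_a$.

A subspace $\ur\subset\g^*$ is \emph{rational} if it is spanned by a sublist of $X$. We write $\mathcal S'(\g^*,\ur)$ for the space of distributions $\varphi\mapsto\langle g,\varphi|_\ur\rangle$, with $g$ a tempered distribution on $\ur$. The following spaces come from \cite{vpf,coh}.

\begin{definition}
For an integer $k$, let $\cG_k(X)$ be the space of tempered distributions $f$ on $\g^*$ such that, for every rational subspace $\ur$,
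$$\partial_{X\setminus\ur}f\in\mathcal S'(\g^*,\ur),\qquad\text{and}\qquad \partial_{X\setminus\ur}f=0\ \text{ if }\dim\ur<k.$$
We put $\tG_k(X)=S[\g^*]\,\cG_k(X)$ and $\tG(X)=\tG_0(X)$.
\end{definition}

In \cite{coh}, where $X$ spans and $k\leq s+1$, the vanishing is required only for $\dim\ur=k-1$. This is equivalent, since a smaller rational subspace is contained in one of dimension $k-1$.

Let $\ur$ be rational of dimension $k$. The Dahmen--Micchelli space $D(X\cap\ur)\subset\mathcal S'(\g^*,\ur)$ consists of the polynomial densities on $\ur$ killed by $\partial_{(X\cap\ur)\setminus\ut}$ for all rational $\ut\subsetneq\ur$. Every tempered solution on $\ur$ of these equations is a polynomial. Indeed their symbols have no common zero $x\neq0$ in $\ur^*$, as one sees by taking for $\ut$ the span of the elements of $X\cap\ur$ which vanish at $x$. So the Fourier transform of a solution is supported at $0$. Thus
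\begin{equation}\label{top}
\cG_k(X\cap\ur)=D(X\cap\ur),\qquad \tG_k(X\cap\ur)=D^\g(X\cap\ur):=S[\g^*]D(X\cap\ur).
\end{equation}

The next space is better suited to induction.

\begin{definition}
Let $\cE_k(X)$ be the space of $f\in\mathcal D'(\g^*)$ such that, for every linear subspace $\ur\subset\g^*$,
\begin{equation}\label{cond}
\supp(\partial_{X\setminus\ur}f)\subset\ur,\qquad\text{and}\qquad \partial_{X\setminus\ur}f=0\ \text{ if }\dim\ur<k.
\end{equation}
\end{definition}

This is an $S[\g^*]$-module. Condition \eqref{cond} for $\ur$ follows from the same condition for the span of $X\cap\ur$, so $\tG_k(X)\subset\cE_k(X)$. Both modules are zero for $k>s$, and negative values of $k$ give the same modules as $k=0$. Since a distribution supported at the origin is a combination of derivatives of $\delta_0$, we have
\begin{equation}\label{empty}
\cE_0(\emptyset)=S[\g^*]\delta_0,\qquad \cE_k(\emptyset)=0\quad(k\geq1).
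\end{equation}

\subsection{Removing a vector}\label{remove}
Fix an entry $a$ of $X$ and let $\g_a\subset\g$ be its kernel. Denote by $\xi\mapsto\bar\xi$ the restriction $\g^*\to\g_a^*=\g^*/\R a$. The \emph{deletion} $X'$ is the list $X$ without the entry $a$. The \emph{contraction} $X''$ is the list of the vectors $\bar b$ with $b\in X\setminus\R a$. Both are shorter than $X$.

Define $P_a:\mathcal D'(\g_a^*)\to\mathcal D'(\g^*)$ by
$$\langle P_ag,\varphi\rangle=\langle g,\bar\varphi\rangle,\qquad \bar\varphi(\bar\xi)=\int_\R\varphi(\xi+ta)\,dt.$$
This is the usual pull back. It is a bijection onto the kernel of $\partial_a$, the support of $P_ag$ is the preimage of the support of $g$, and $\partial_bP_a=P_a\partial_{\bar b}$.

\begin{lemma}\label{leftexact}
We have an exact sequence
$$0\longrightarrow\cE_{k-1}(X'')\stackrel{P_a}\longrightarrow\cE_k(X)\stackrel{\partial_a}\longrightarrow\cE_k(X').$$
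\end{lemma}

\begin{proof}
The distribution $\partial_{X'\setminus\ur}\partial_af$ equals $\partial_{X\setminus\ur}f$ if $a\notin\ur$, and $\partial_a\partial_{X\setminus\ur}f$ if $a\in\ur$. So $\partial_a$ maps $\cE_k(X)$ to $\cE_k(X')$.

Now let $f=P_ag$. If $a\notin\ur$, then $\partial_{X\setminus\ur}f=0$. If $a\in\ur$, then $\partial_{X\setminus\ur}f=P_a(\partial_{X''\setminus\ut}\,g)$, where $\ut=\ur/\R a$ has dimension $\dim\ur-1$. Hence $f\in\cE_k(X)$ if and only if $g\in\cE_{k-1}(X'')$.
\end{proof}

\subsection{Generators}
Let $u=(u_1,\dots,u_s)$ be an ordered basis of $\g$. The \emph{leading index} of a nonzero $b\in\g^*$ is the first $j$ with $b(u_j)\neq0$, and $\epsilon_b=\pm1$ is the sign of this value. For $X=(a_1,\dots,a_m)$ define the multivariate spline $T_X^u$ by the oriented integrals
$$\langle T^u_X,\varphi\rangle=\int_0^{\epsilon_{a_1}\infty}\!dt_1\cdots\int_0^{\epsilon_{a_m}\infty}\!dt_m\ \varphi(t_1a_1+\dots+t_ma_m),\qquad T^u_\emptyset=\delta_0.$$
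The vectors $\epsilon_bb$, $b\in X$, are all positive on $\sum_j\eta^ju_j$ for small $\eta>0$. So $T^u_X$ is a tempered distribution on the span of $X$. Integrating in one variable at a time gives $\partial_{X\setminus Y}T^u_X=T^u_Y$ for every sublist $Y$.

For $0\leq k\leq s$ we alternate over the signs of the last $k$ basis vectors:
$$\Theta^u_{X,k}=\sum_{e\in\{\pm1\}^k}e_1\cdots e_k\ T_X^{(u_1,\dots,u_{s-k},\,e_1u_{s-k+1},\dots,e_ku_s)}.$$

\begin{example}
Let $\g=\R$, $u=(1)$, and let $X$ consist of $m\geq1$ copies of $1$. Then $\Theta^u_{X,1}$ is the polynomial $\xi^{m-1}/(m-1)!$, and $\Theta^u_{X,0}$ is its truncation to $\xi\geq0$.
\end{example}

\begin{proposition}\label{equal}
For every $k$ we have $\cE_k(X)=\tG_k(X)$. For $0\leq k\leq s$ this module is generated by the $\Theta^u_{X,k}$, as $u$ runs over the ordered bases of $\g$.
\end{proposition}

\begin{proof}
We may assume $0\leq k\leq s$. For $\ur$ rational,
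$$\partial_{X\setminus\ur}\Theta^u_{X,k}=\Theta^u_{X\cap\ur,k}\in\mathcal S'(\g^*,\ur).$$
Vectors with distinct leading indices are linearly independent. So, if $\dim\ur<k$, one of the last $k$ indices $j$ is the leading index of no element of $X\cap\ur$. The sign of $u_j$ then has no effect on the splines of $X\cap\ur$, and the terms of $\Theta^u_{X\cap\ur,k}$ cancel in pairs. Therefore $\Theta^u_{X,k}\in\cG_k(X)$, and the module $B$ generated by these elements satisfies $B\subset\tG_k(X)\subset\cE_k(X)$.

We prove $B=\cE_k(X)$ by induction on $|X|$, starting from \eqref{empty}. Choose $a\in X$. Since $\partial_a\Theta^u_{X,k}=\Theta^u_{X',k}$, induction gives $\partial_aB=\cE_k(X')$. By Lemma \ref{leftexact}, it remains to see that $P_a$ sends the generators of $\cE_{k-1}(X'')$ into $B$.

Let $v$ be an ordered basis of $\g_a$, choose $y\in\g$ with $a(y)=1$, and let $Y$ be the sublist formed by $a$ and $X\setminus\R a$. The bases $(v,y)$ and $(v,-y)$ give opposite signs to $a$. To any other $b\in Y$ they both give the sign which $v$ gives to $\bar b$. As $\int_0^\infty-\int_0^{-\infty}=\int_\R$, we get
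$$P_aT^v_{X''}=T_Y^{(v,y)}-T_Y^{(v,-y)}=\partial_{X\setminus Y}\big(T_X^{(v,y)}-T_X^{(v,-y)}\big).$$
This settles the case $k=0$. For $k\geq1$, alternating over the signs of the last $k-1$ vectors of $v$ gives $P_a\Theta^v_{X'',k-1}=\partial_{X\setminus Y}\Theta^{(v,y)}_{X,k}\in B$.
\end{proof}

\section{The infinitesimal index}

\subsection{Cohomology with compact supports}
We follow the conventions of \cite{inf}. For a $G$-manifold $N$, let $\cA_{G,c}(N)=S[\g^*]\otimes\cA_c(N)^G$ be the Cartan complex with compact supports. Its differential at $x\in\g$ is $D=d-\iota_x$, where $\iota_x$ is the contraction with the vector field of the flow $\exp(-tx)$. For $Z\subset N$ closed and invariant, $H^*_{G,c}(Z)$ is the cohomology of $\cA_{G,c}(N)/\cA_{G,c}(N\setminus Z)$. A class is thus given by a form $\alpha$ with $D\alpha=0$ near $Z$.

We use four standard facts.
\begin{enumerate}[(i)]
\item A closed invariant $Z_1\subset Z$ gives a long exact sequence
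$$\cdots\to H^h_{G,c}(Z\setminus Z_1)\to H^h_{G,c}(Z)\to H^h_{G,c}(Z_1)\to H^{h+1}_{G,c}(Z\setminus Z_1)\to\cdots.$$
\item By restriction of forms, $H^*_{G,c}(Z)$ can be computed in any closed invariant submanifold containing $Z$.
\item (Thom isomorphism.) For an oriented real representation $W$, integration over $W$ is an isomorphism $H^*_{G,c}(Z\times W)\to H^{*-\dim W}_{G,c}(Z)$.
\item Pull back is an isomorphism $H^*_{G,c}(Z)\to H^*_{G\times S^1,c}(Z\times S^1)$, where $S^1$ acts on itself by rotations.
\end{enumerate}
The first is immediate from the definition. The others are classical for manifolds (see \cite{GS} and \cite[\S1]{inf}), and they pass to $Z$ by the five lemma applied to $N$ and $N\setminus Z$.

\subsection{The map $\infdex$}
Let $U$ be a $G$-manifold and $N=T^*U$, with its canonical one form $\sigma$ and the orientation defined by $d\sigma$. Write $\Omega(x)=D\sigma(x)=d\sigma+\langle\mu,x\rangle$. Here $\mu:N\to\g^*$ is the moment map, and $T^*_GU=\mu^{-1}(0)$. We abbreviate
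$$\cH^*_G(U)=H^*_{G,c}(T^*_GU).$$

For $\varphi\in C_c^\infty(\g^*)$ write $\varphi(\xi)=\int_\g e^{i\langle\xi,x\rangle}\hat\varphi(x)\,dx$. For $\alpha=\sum_jp_j\otimes\alpha_j\in\cA_{G,c}(N)$ and $\lambda>0$ put
\begin{equation}\label{psi}
\Psi_\lambda(\alpha,\varphi)=\int_\g e^{i\lambda\Omega(x)}\alpha(x)\hat\varphi(x)\,dx
=e^{i\lambda d\sigma}\sum_j\big(p_j(-i\partial)\varphi\big)(\lambda\mu)\,\alpha_j .
\end{equation}
If the support of $\alpha$ misses $T^*_GU$, this form is identically zero for large $\lambda$.

The infinitesimal index $\infdex:\cH^*_G(U)\to\mathcal D'(\g^*)$ is defined in \cite{inf} by
$$\langle\infdex[\alpha],\varphi\rangle=\lim_{\lambda\to\infty}\int_N\Psi_\lambda(\alpha,\varphi).$$
It is shown there that the integral is constant for large $\lambda$, and that the limit is a distribution which depends only on the class $[\alpha]$. We quote nothing else about it.

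Three properties can be read off from \eqref{psi}. The infinitesimal index is unchanged by extension by zero from an invariant open subset of $U$. It is supported in any linear subspace which contains $\mu(N)$. Finally
\begin{equation}\label{linear}
\infdex[a\alpha]=i\,\partial_a\infdex[\alpha]\qquad(a\in\g^*).
\end{equation}

\subsection{Deletion}
Let $a\in\g^*$ be a nonzero weight, and $L_a$ the complex line on which $\exp x$ acts by $e^{ia(x)}$. We orient the real dual $L_a^*$ so that $L_a\times L_a^*=T^*L_a$ has the symplectic orientation.

Let $M=M'\oplus L_a$ be a real representation of $G$, and $z$ the coordinate on $L_a$. Let $U\subset M$ be open and invariant, and $U'=U\cap M'$. The equation $z=0$ defines the submanifold $N'=T^*U'\times L_a^*$ of $N=T^*U$, which meets $T^*_GU$ in $T^*_GU'\times L_a^*$. Put
$$R_a[\alpha]=2\pi i\,\Big[\int_{L_a^*}\alpha|_{N'}\Big].$$
By (i), (ii) and (iii) we have an exact sequence
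\begin{equation}\label{long}
\cdots\to\cH^h_G(U\setminus U')\to\cH^h_G(U)\stackrel{R_a}\longrightarrow\cH_G^{h-2}(U')\to\cH^{h+1}_G(U\setminus U')\to\cdots.
\end{equation}

\begin{lemma}\label{deletion}
We have $\infdex\circ R_a=\partial_a\circ\infdex$.
\end{lemma}

\begin{proof}
We argue as in the usual proof of the localization formula. The form $d\theta$, where $\theta=\arg z$, is locally integrable on $N$, and $D(d\theta)=a(x)$ outside $N'$. So, for a compactly supported form $\gamma$ and a fixed $x\in\g$,
$$D(d\theta\wedge\gamma)=a(x)\gamma-d\theta\wedge D\gamma$$
outside $N'$. Integrate over $|z|\geq\eta$ and let $\eta\to0$. Stokes' formula gives
$$a(x)\int_N\gamma=-2\pi\int_{N'}\gamma+\int_Nd\theta\wedge D\gamma.$$
Take $\gamma=e^{i\lambda\Omega(x)}\alpha(x)$ and integrate against $\hat\varphi(x)\,dx$. The last term becomes $\int_Nd\theta\wedge\Psi_\lambda(D\alpha,\varphi)$. It is zero for large $\lambda$, because the support of $D\alpha$ misses $T^*_GU$. On $N'$, the form $\Omega$ is the pull back of the corresponding form on $T^*U'$. Hence
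$$\infdex[a\alpha]=-2\pi\infdex\Big[\int_{L_a^*}\alpha|_{N'}\Big]=i\,\infdex R_a[\alpha],$$
and we conclude by \eqref{linear}.
\end{proof}

\subsection{Contraction}
For a representation $M$ of a torus, let $M_{\geq k}$ be the open set of points whose orbit has dimension at least $k$. We keep $M=M'\oplus L_a$ and take $U=M_{\geq k}$, so that $U'=M'_{\geq k}$.

Let $G_a$ be the subtorus with Lie algebra $\g_a$. Consider $M''=M'\oplus\R$ as a representation of $G_a$, with trivial action on $\R$, and put $U''=M''_{\geq k-1}$.

\begin{lemma}\label{contraction}
There is a degree preserving isomorphism $I_a:\cH^*_{G_a}(U'')\to\cH^*_G(U\setminus U')$ such that $\infdex\circ I_a=P_a\circ\infdex$.
\end{lemma}

\begin{proof}
Choose a splitting $G=G_a\times S^1$ such that $a=(0,n)\in\g_a^*\times\R$ with $n\geq1$. If $z\neq0$, the stabilizer of $(m,z)\in M$ in $\g$ is the stabilizer of $m$ in $\g_a$. So $\dim G(m,z)=1+\dim G_am$, and
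$$q:U''\times S^1\to U\setminus U',\qquad q(m,\rho,c)=(c\cdot m,\ e^\rho c^n)$$
is a covering of degree $n$. It is equivariant if $G_a\times S^1$ acts on $U''\times S^1$ factor by factor. Its lift to the cotangent bundles preserves $\sigma$, so $\infdex\circ\,q^*=n\infdex$.

The deck transformations are $(m,\rho,c)\mapsto(\zeta^{-1}\cdot m,\rho,\zeta c)$ with $\zeta^n=1$, and $q^*$ identifies $\cH^*_G(U\setminus U')$ with their invariants in $\cH^*_G(U''\times S^1)$. The same formula defines an action of the whole circle which commutes with $G$. So the deck transformations act trivially in cohomology, and $q^*$ is an isomorphism.

Let $(e^{i\theta},t)$ be the coordinates on $T^*S^1$. On $T^*U''\times T^*S^1$ we have $\sigma=\sigma''+t\,d\theta$ and $\mu=(\mu'',t)$, where $\sigma'',\mu''$ refer to $U''$. The zero set of $\mu$ is $T^*_{G_a}U''\times S^1$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. By (ii) and (iv), the map $[\beta]\mapsto[\chi(t)\beta]$ is an isomorphism $\cH^*_{G_a}(U'')\to\cH^*_G(U''\times S^1)$.

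Write $\beta=\sum_jp_j\otimes\beta_j$ with $p_j\in S[\g_a^*]$. For large $\lambda$, the form $\Psi_\lambda(\chi\beta,\varphi)$ is supported where $\chi=1$, so
$$\Psi_\lambda(\chi\beta,\varphi)=(1+i\lambda\,dt\wedge d\theta)\,e^{i\lambda d\sigma''}\sum_j\big(p_j(-i\partial)\varphi\big)(\lambda\mu'',\lambda t)\,\beta_j.$$
The substitution $\lambda t=nt'$ shows that its integral over $T^*S^1$ is $2\pi i\,n\,\Psi_\lambda(\beta,\bar\varphi)$. Thus $\infdex[\chi\beta]=2\pi i\,n\,P_a\infdex[\beta]$, and we may take $I_a[\beta]=(2\pi i)^{-1}(q^*)^{-1}[\chi\beta]$.
\end{proof}

\section{Equivariant cohomology of $T^*_GM_{X,\geq k}$}

\subsection{The induction}
From now on $X$ is a list of nonzero weights of $G$ and $M_X=\oplus_{a\in X}L_a$. Since contraction creates trivial summands, we allow one from the start.

\begin{theorem}\label{iso}
Let $M=E\oplus M_X$, where $E$ is a finite dimensional real vector space with trivial action. For every $k$, the space $\cH^*_G(M_{\geq k})$ vanishes in odd degrees, and $\infdex$ maps it bijectively onto $\cE_k(X)$.
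\end{theorem}

\begin{proof}
We use induction on $|X|$, for all $G$, $E$ and $k$ together.

Let $X$ be empty, and recall \eqref{empty}. If $k\geq1$, both spaces are zero. If $k\leq0$, then $\cH^*_G(E)=S[\g^*]\otimes H^*_c(T^*E)$ is freely generated by a form of top degree $2\dim E$ and integral $1$. Since $\mu=0$, its infinitesimal index is $\delta_0$, and the claim follows from \eqref{linear}.

Let $X$ be nonempty. We first check that the infinitesimal index $f$ of a class satisfies \eqref{cond} for each subspace $\ur$. Suppose that some $a\in X$ lies outside $\ur$. Then $\partial_af\in\cE_k(X')$, by Lemma \ref{deletion} and induction, and $\partial_{X\setminus\ur}f=\partial_{X'\setminus\ur}\partial_af$ has the required properties. Suppose instead that $X\subset\ur$. Then $\ur^\perp$ acts trivially on $M$, so $\mu$ takes its values in $\ur$ and $f$ is supported in $\ur$. If moreover $\dim\ur<k$, then $M_{\geq k}$ is empty and $f=0$.

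Now fix $a\in X$ and write $M=M'\oplus L_a$. Up to trivial summands, $M'$ is $M_{X'}$ and the representation $M''$ of $G_a$ is $M_{X''}$. So the theorem holds for both. Take $U=M_{\geq k}$ in \eqref{long}. By Lemma \ref{contraction}, the terms involving $U\setminus U'$ vanish in odd degrees, as do those involving $U'$. Hence the same is true for $U$, and the connecting maps are zero. This gives the exact top row of the diagram
$$\begin{CD}
0\to\cH^*_{G_a}(M''_{\geq k-1})@>>>\cH^*_G(M_{\geq k})@>{R_a}>>\cH_G^{*-2}(M'_{\geq k})\to0\\
@V{\infdex}VV @V{\infdex}VV @V{\infdex}VV\\
0\to\cE_{k-1}(X'')@>{P_a}>>\cE_k(X)@>{\partial_a}>>\cE_k(X'),
\end{CD}$$
whose first map is $I_a$ followed by extension by zero. The bottom row is exact by Lemma \ref{leftexact}, and the squares commute by Lemmas \ref{contraction} and \ref{deletion}. The outer vertical arrows are bijective by induction. It follows that $\partial_a$ is onto, and the five lemma shows that the middle arrow is bijective.
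\end{proof}

\subsection{The filtration by the dimension of the orbits}
Assume now that $X$ spans $\g^*$, and let $\mathcal S_X(k)$ be the set of rational subspaces of dimension $k$. The stabilizer in $\g$ of a point of $M_X$ is the annihilator of the weights of its nonzero coordinates. Therefore $M_{=k}=M_{X,\geq k}\setminus M_{X,\geq k+1}$ is the disjoint union of the sets
$$M^f_\ur=M_{X\cap\ur,\geq k}=M_{X\cap\ur}\cap M_{X,\geq k},\qquad\ur\in\mathcal S_X(k),$$
each of which is closed in $M_{X,\geq k}$. The part of $T^*_GM_X$ lying over $M^f_\ur$ is $T^*_GM_\ur^f\times M^*_{X\setminus\ur}$.

Let $e$ be the closed embedding of the union of these parts in $T^*_GM_{X,\geq k}$, and $j$ the open embedding of its complement $T^*_GM_{X,\geq k+1}$. Let $C_k$ be the direct sum of the Thom isomorphisms for the factors $M^*_{X\setminus\ur}$. We normalize it so that, on the summand $\ur$, its inverse is $(2\pi i)^{|X\setminus\ur|}$ times integration over $M^*_{X\setminus\ur}$; this constant is left implicit in \cite{coh}. Finally put $\mu_kf=(\partial_{X\setminus\ur}f)_{\ur\in\mathcal S_X(k)}$.

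\begin{theorem}[De Concini--Procesi--Vergne]\label{main}
Let $0\leq k\leq s$. Then
{\small
$$\begin{CD}
0\to H^*_{G,c}(T^*_GM_{X,\geq k+1})@>{j_*}>>H^*_{G,c}(T^*_GM_{X,\geq k})@>{C_k^{-1}e^*}>>H^*_{G,c}(T^*_GM_{=k})\to0\\
@V{\infdex}VV @V{\infdex}VV @V{\infdex}VV\\
0\to\tG_{k+1}(X)@>{\subset}>>\tG_k(X)@>{\mu_k}>>\bigoplus_{\ur\in\mathcal S_X(k)}D^\g(X\cap\ur)\to0
\end{CD}$$}%
is a commutative diagram with exact rows, and the three vertical maps are isomorphisms. In particular, writing $M_X^{fin}=M_{X,\geq s}$, the infinitesimal index gives isomorphisms
$$H^*_{G,c}(T^*_GM_X)\cong\tG(X),\qquad H^*_{G,c}(T^*_GM_X^{fin})\cong D(X).$$
\end{theorem}

\begin{proof}
The first two vertical maps are isomorphisms by Theorem \ref{iso} and Proposition \ref{equal}. The same results for the lists $X\cap\ur$, together with \eqref{top}, show that the third is an isomorphism.

The left square commutes because $j_*$ is extension by zero. The component $\ur$ of $C_k^{-1}e^*$ is the composition of the maps $R_a$ for $a\in X\setminus\ur$, so the right square commutes by Lemma \ref{deletion}.

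The top row is exact by (i) and the vanishing in odd degrees. The bottom row is isomorphic to it, hence exact. The last two assertions are the cases $k=0$ and $k=s$, since $D(X)$ is stable under derivatives.
\end{proof}

\begin{remark}\label{degrees}
Let $[\alpha]\in H^{2h}_{G,c}(T^*_GM_{X,\geq k})$. In \eqref{psi}, a term with $p_j$ homogeneous of degree $l$ contributes to the integral only through $(i\lambda\,d\sigma)^{2|X|-h+l}$. Rescaling $\varphi$ and $\lambda$, we see that $\infdex[\alpha]$ is a homogeneous generalized function of degree $2|X|-s-h$. So the isomorphisms are graded, as in \cite{coh}.

The same count shows that $i^{-h}\infdex[\alpha]$ is real when $\alpha$ is real. By \eqref{linear}, the map $i^{-h}\infdex$ turns multiplication by $a$ into $\partial_a$. It therefore gives the isomorphisms of $S[\g^*]$-modules with real coefficients as well.
\end{remark}

\begin{thebibliography}{99}

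\bibitem{At} Atiyah M., \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{CM} Cavazzani F., Moci L., Geometric realizations and duality for Dahmen--Micchelli modules and De Concini--Procesi--Vergne modules, arXiv:1303.0902.

\bibitem{DM} Dahmen W., Micchelli C., On the local linear independence of translates of a box spline, \emph{Studia Math.} \textbf{82} (1985), 243--263.

\bibitem{book} De Concini C., Procesi C., \emph{Topics in hyperplane arrangements, polytopes and box-splines}, Universitext, Springer, 2011.

\bibitem{vpf} De Concini C., Procesi C., Vergne M., Vector partition functions and generalized Dahmen--Micchelli spaces, \emph{Transform. Groups} \textbf{15} (2010), 751--773.

\bibitem{ktheory} De Concini C., Procesi C., Vergne M., Vector partition functions and index of transversally elliptic operators, \emph{Transform. Groups} \textbf{15} (2010), 775--811.

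\bibitem{coh} De Concini C., Procesi C., Vergne M., Infinitesimal index: cohomology computations, \emph{Transform. Groups} \textbf{16} (2011); arXiv:1005.0128.

\bibitem{inf} De Concini C., Procesi C., Vergne M., The infinitesimal index, \emph{J. Inst. Math. Jussieu} \textbf{12} (2013); arXiv:1003.3525.

\bibitem{GS} Guillemin V., Sternberg S., \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.

\bibitem{Pa} Paradan P.-\'E., On the structure of $K^*_G(T^*_GM)$, arXiv:1209.3852.

\end{thebibliography}
\end{document}
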